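\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\F}{\mathcal{F}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the Foldy-Lax approximation\\ for elastic scattering by many small rigid bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Challa and Sini on the far field scattered by $M$ rigid bodies, of diameter at most $a$ and mutual distance at least $d$, in a three-dimensional elastic medium. One inequality, proved by reduction to dimension one, gives the stability of both the scattering problem and the Foldy-Lax system. It then suffices to insert the Foldy-Lax solution into the boundary condition. The argument needs $a/d$ to be small rather than $\sqrt{M-1}\,a/d$, it gives a smaller remainder, and its constants do not depend on the shapes of the bodies.
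\end{abstract}

\section{Introduction and statement of the results}

Consider $M$ rigid bodies $D_m=\epsilon B_m+z_m$ in $\R^3$ with disjoint closures, where $\epsilon>0$ and each $B_m$ is a bounded Lipschitz domain with $0\in B_m$. Write $D$ for their union. The surrounding medium is described by the operator $\Delta^e=\mu\Delta+(\lambda+\mu)\nabla\div$, with fixed constants $\mu>0$ and $3\lambda+2\mu>0$. Its wave speeds are $c_s=\sqrt\mu$ and $c_p=\sqrt{\lambda+2\mu}>c_s$. At the frequency $\omega>0$ the wavenumbers are $\kappa_\tau=\omega/c_\tau$, $\tau\in\{p,s\}$. The incident field is a plane wave
\[
U^i(x)=\alpha\,\theta\, e^{i\kappa_p\theta\cdot x}+\beta\,\theta^\perp e^{i\kappa_s\theta\cdot x},
\qquad \theta,\theta^\perp\in\Sph,\quad \theta\cdot\theta^\perp=0,
\]
normalized by $|\alpha|+|\beta|\le1$. The scattered field solves
\begin{equation}\label{problem}
(\Delta^e+\omega^2)U^s=0\ \text{ in }\R^3\setminus\overline D,\qquad U^s=-U^i\ \text{ on }\partial D,
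\end{equation}
and is radiating: its pressure and shear parts satisfy the Sommerfeld condition with wavenumbers $\kappa_p$ and $\kappa_s$. These requirements determine $U^s$ in the unbounded component of $\R^3\setminus\overline D$, see \cite{Kup}. With $\hat x=x/|x|$, the far-field patterns are defined by
\begin{equation}
U^s(x)=\sum_{\tau\in\{p,s\}}\frac{e^{i\kappa_\tau|x|}}{|x|}\,U^\infty_\tau(\hat x,\theta)+O(|x|^{-2}),\qquad |x|\to\infty .
\end{equation}

\begin{definition}
We use the following notation.
\begin{enumerate}
\item $a=\max_m\diam D_m$ and $d=\min_{j\ne m}\operatorname{dist}(D_m,D_j)$. Conditions on $d$ are void if $M=1$.
\item $\Omega\supset D$ is a bounded domain, and $\omega_{\max}$ is an upper bound for $\omega$.
\item $\Pi_p(\eta)=\eta\otimes\eta$ and $\Pi_s(\eta)=I-\eta\otimes\eta$ for $\eta\in\Sph$.
\item $\Gamma^\omega$ is the Kupradze matrix, recalled in Section \ref{sec:fund}. The capacitance of $D_m$ is the matrix $C_m=\int_{\partial D_m}\sigma_m$, where the matrix density $\sigma_m$ solves
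\begin{equation}\label{sigma}
\int_{\partial D_m}\Gamma^0(x-y)\sigma_m(y)\,ds(y)=I,\qquad x\in\partial D_m .
\end{equation}
\end{enumerate}
\end{definition}

We prove the following form of the theorem of D. P. Challa and M. Sini \cite[Theorem 1.2]{CS}.

\begin{theorem}\label{main}
There is $c_0>0$, depending only on $\lambda$ and $\mu$, with the following property. Suppose that
\begin{equation}\label{H1}
\kappa_s a\le c_0\quad\text{and}\quad \frac ad\le c_0,
\end{equation}
and that
\begin{equation}\label{H2}
\kappa_s\diam\Omega\le\tfrac12\quad\text{or}\quad \kappa_s Ma\le c_0 .
\end{equation}
Then the linear system
\begin{equation}\label{FL}
C_m^{-1}Q_m+\sum_{j\ne m}\Gamma^\omega(z_m-z_j)Q_j=-U^i(z_m),\qquad m=1,\dots,M,
\end{equation}
is invertible, and for $\tau\in\{p,s\}$
\begin{equation}\label{expansion}
U^\infty_\tau(\hat x,\theta)=\frac{1}{4\pi c_\tau^2}\,\Pi_\tau(\hat x)\left[\sum_{m=1}^M e^{-i\kappa_\tau\hat x\cdot z_m}Q_m+O\Big(Ma^2+M(M-1)\frac{a^3}{d^2}\Big)\right].
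\end{equation}
The implied constant depends only on $\lambda$, $\mu$, $\omega_{\max}$ and $\diam\Omega$.
\end{theorem}

To see that this contains the theorem of \cite{CS}, recall the hypotheses made there. They are
\begin{equation}\label{CS1}
a\le a_0,\qquad \sqrt{M-1}\,\frac ad\le c_0,
\end{equation}
and
\begin{equation}\label{CS2}
t>0,\qquad \frac ad\le c_1t^{-1},
\end{equation}
where, with $N=\lfloor 2e^2\kappa_s\diam\Omega\rfloor$,
\[
t=\frac1{c_p^2}-\Big(\frac{2\kappa_s b_s}{c_s^2}+\frac{\kappa_p b_p}{c_p^2}\Big)\diam\Omega,
\qquad b_\tau=2^{1-N}+\sum_{l=0}^{N-1}\Big(\frac{\kappa_\tau\diam\Omega}2\Big)^l .
\]
With $a_0=c_0c_s/\omega_{\max}$, condition \eqref{CS1} implies \eqref{H1}. Since $b_s\ge1$ and $c_p>c_s$, the inequality $t>0$ implies $\kappa_s\diam\Omega<\frac12$, hence \eqref{H2}. So Theorem \ref{main} applies, whatever the value of $c_1$. The conclusions in \cite{CS} are the invertibility of \eqref{FL} and the expansion \eqref{expansion} with the further term $M(M-1)^2a^4/d^3$ in the remainder.

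The wording of \cite{CS} attaches \eqref{CS1} to the expansion and \eqref{CS2} to the invertibility, but the proof of the expansion given there uses both, through \cite[Corollary 3.3]{CS}. We have also taken them together. No other reading is tenable: the appendix shows that under either condition alone the system \eqref{FL} can be singular. Still, Theorem \ref{main} dispenses with \eqref{CS2} in every regime where the remainder of \cite{CS} tends to zero. Indeed, for $M\ge2$ a comparison of volumes gives $Md^3\le(3\diam\Omega)^3$. Thus that remainder is at least a constant times $(Ma)^4$, and $\kappa_sMa\le c_0$ as soon as it is small.

The proof in \cite{CS} follows the same authors' treatment of acoustic waves \cite{CSac}. It inverts a system of double layer equations by a Neumann series, passes to single layers through Dirichlet-to-Neumann maps, and compares three families of charges. It relies on the $L^2$ theory of layer potentials on Lipschitz boundaries and on the scaling of each operator involved. The result was later applied to effective media in \cite{ACS}. We do not know of another proof.

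Our proof uses none of these tools. Its main point is Lemma \ref{key}: the dynamic and static energies of a source differ by a relative error at most $\kappa_s\ell/2$, where $\ell$ bounds the length of the projections of its support onto lines. Applied to one body, the lemma estimates the self-interaction. Applied to the whole cluster, it makes both the single layer equation and \eqref{FL} coercive.

Several ingredients come from earlier work. V. Maz'ya and A. Movchan \cite{MM} approximate the solution of the Poisson problem by a combination of capacitary potentials and estimate the error in energy; with M. Nieves they treat static elasticity in \cite{MMN}. Proving positivity of the algebraic system by spreading point charges over disjoint balls is also their device. It is used in \cite[Section 3]{CS} and goes back to L. Onsager \cite{Ons}. M. Kachanovska \cite{Ka}, and M. Kachanovska and A. Savchuk \cite{KS}, combine equilibrium densities with the coercivity of the single layer operator at nonreal frequencies, for acoustic waves in the time domain. They also point out that Foldy-Lax models can be unstable. The Radon transform representation of $\Gamma^\omega$ behind Lemma \ref{key} is classical, see C.-Y. Wang and J. D. Achenbach \cite{WA}. What we add is its use to get coercivity at real frequencies, uniformly in the cluster.

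Counting neighbours, in the spirit of \cite{CS,ACS}, reduces the remainder further.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{main}, the remainder in \eqref{expansion} is
\[
O\Big(Ma^2+M(M-1)^{1/3}\frac{a^3}{d^2}\Big).
\]
In particular it is $O(a)$ if $M=O(a^{-1})$ and $d^{-1}=O(a^{-1/3})$.
\end{corollary}

In this last regime \cite[Corollary 1.3]{CS} gives $O(a^{1/2})$, for non-flat bodies.

Section \ref{sec:proof} proves the expansion, using a bound for \eqref{FL} that is established in Section \ref{sec:system}. Section \ref{sec:app} is an appendix with the two examples mentioned above. It plays no part in the proof.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The sign $\lesssim$ hides a constant depending only on $\lambda$ and $\mu$. In Section \ref{sec:end} the constant may also depend on $\omega_{\max}$ and $\diam\Omega$. We write $(u,f)=\int u\cdot\bar f$, also when this is a duality pairing, and $\F f(\xi)=\int e^{-i\xi\cdot y}f(y)\,dy$. We fix $\chi\in C_c^\infty(B(0,2))$ with $0\le\chi\le1$ and $\chi=1$ near $\overline B(0,1)$.

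\subsection{The fundamental solution and the energy norm}\label{sec:fund}

The radiating fundamental solution of $-(\Delta^e+\omega^2)$ is \cite{Kup}
\[
\Gamma^\omega=\frac1\mu\Phi_{\kappa_s}I+\frac1{\omega^2}\nabla\nabla^\top(\Phi_{\kappa_s}-\Phi_{\kappa_p}),\qquad
\Phi_\kappa(x)=\frac{e^{i\kappa|x|}}{4\pi|x|}.
\]
Expanding the exponentials gives $\Gamma^\omega(x)=|x|^{-1}\big[F_1(\omega|x|)I+F_2(\omega|x|)\,\hat x\otimes\hat x\big]$ with entire functions $F_1,F_2$. This defines $\Gamma^\omega$ for all complex $\omega$, including $\omega=0$. For $\omega\ge0$ it shows that
\begin{equation}\label{kernel}
|\nabla^l\Gamma^\omega(x)|\le C(\lambda,\mu,R)\,|x|^{-1-l}\qquad\text{if }\kappa_s|x|\le R,\quad l=0,1,2.
\end{equation}
For $\Im\omega>0$ and for $\omega=0$, inverting the symbol of $-(\Delta^e+\omega^2)$ gives
\begin{equation}\label{symbol}
\F\Gamma^\omega(\xi)=\sum_\tau\frac{\Pi_\tau(\xi/|\xi|)}{c_\tau^2(|\xi|^2-\kappa_\tau^2)} .
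\end{equation}
Put $S_\omega f=\Gamma^\omega*f$. This operator maps compactly supported elements of $H^{-1}(\R^3)^3$ continuously into $H^1_{\rm loc}(\R^3)^3$. For $\omega>0$ the field $S_\omega f$ is radiating, with far-field patterns\footnote{At $\omega=0$ the radiation condition does not define P and S parts. If one defines them by \eqref{far}, the proof covers this case too.}
\begin{equation}\label{far}
\frac1{4\pi c_\tau^2}\,\Pi_\tau(\hat x)\,\F f(\kappa_\tau\hat x).
\end{equation}

We measure sources by their static energy, $\|f\|^2:=(S_0f,f)$. By \eqref{symbol} this is comparable to $\int|\xi|^{-2}|\F f|^2d\xi$. So $\|\cdot\|$ is a Hilbert norm, equivalent to that of $H^{-1}$ on sources supported in a fixed compact set, and
\begin{equation}\label{dual}
\|\nabla S_0f\|_{L^2}\lesssim\|f\|,\qquad |(u,f)|\lesssim\|\nabla u\|_{L^2}\|f\|\quad\text{for }u\in H^1(\R^3)^3 .
\end{equation}

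\begin{lemma}\label{key}
Let $\Sigma$ be a finite union of closed balls whose orthogonal projection onto every line has measure at most $\ell$. If $\omega\ge0$ and $f,g\in H^{-1}(\R^3)^3$ are supported in $\Sigma$, then
\[
\big|\big((S_\omega-S_0)f,g\big)\big|\le\tfrac12\kappa_s\ell\,\|f\|\,\|g\| .
\]
\end{lemma}

\begin{proof}
We may assume that $f$ and $g$ are smooth, since mollification increases $\ell$ by an arbitrarily small amount. For $\eta\in\Sph$ and $\nu\in\R$ set
\[
f_{\tau,\eta}(\nu)=\Pi_\tau(\eta)\int_{x\cdot\eta=\nu}f\,ds .
\]
This function of $\nu$ vanishes outside a set of measure at most $\ell$, and its Fourier transform is $k\mapsto\Pi_\tau(\eta)\F f(k\eta)$.

Let first $\Im\omega>0$. Compute $(S_\omega f,g)$ from \eqref{symbol} in the coordinates $\xi=k\eta$, $k\in\R$, $\eta\in\Sph$, in which $d\xi=\frac12k^2dk\,d\eta$. The resulting factor
\[
\frac{k^2}{k^2-\kappa_\tau^2}=1+\frac{\kappa_\tau^2}{k^2-\kappa_\tau^2}
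\]
is the one-dimensional Fourier transform of $\delta+\frac{i\kappa_\tau}2e^{i\kappa_\tau|\nu|}$. So Plancherel's theorem in $k$ gives
\begin{equation}\label{radon}
(S_\omega f,g)=\sum_\tau\frac1{8\pi^2c_\tau^2}\int_{\Sph}\left[\int f_{\tau,\eta}\cdot\overline{g_{\tau,\eta}}\,d\nu
+\frac{i\kappa_\tau}2\iint e^{i\kappa_\tau|\nu-\nu'|}f_{\tau,\eta}(\nu')\cdot\overline{g_{\tau,\eta}(\nu)}\,d\nu\,d\nu'\right]d\eta .
\end{equation}
By continuity this holds for real $\omega$ as well. Taking $\omega=0$, we see that the first terms in the brackets add up to $(S_0f,g)$. The second term has modulus at most
\[
\tfrac12\kappa_s\|f_{\tau,\eta}\|_{L^1}\|g_{\tau,\eta}\|_{L^1}\le\tfrac12\kappa_s\ell\,\|f_{\tau,\eta}\|_{L^2}\|g_{\tau,\eta}\|_{L^2}.
\]
The Cauchy-Schwarz inequality in $(\tau,\eta)$ finishes the proof.
\end{proof}

\subsection{Estimates for densities on the small bodies}

Let $X_m=H^{-1/2}(\partial D_m)^3$. Through the adjoint of the trace map, $X_m$ is a closed subspace of $H^{-1}(\R^3)^3$, and on it $S_\omega$ is the single layer potential. We give $X=X_1\oplus\dots\oplus X_M$ the norm $\|\cdot\|$ and write $f=\sum f_m$ for its elements. Note that $\overline{D_m}\subset\overline B(z_m,a)$ and that $|z_m-z_j|\ge d$ for $j\ne m$. For a smooth function $u$ on $B(z_m,2a)$ put
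\[
[u]_m=\sup_{B(z_m,2a)}\big(|u|+a|\nabla u|\big).
\]

\begin{lemma}\label{local}
Let $d\ge4a$. For $f\in X$,
\begin{gather}
|(u,f_m)|\lesssim\sqrt a\,[u]_m\|f_m\|,\label{pair}\\
\sum_m\|f_m\|^2\lesssim\|f\|^2.\label{split}
\end{gather}
Equation \eqref{sigma} has a unique solution with columns in $X_m$, and $C_m$ is positive definite. For $q\in\mathbb C^3$,
\begin{equation}\label{cap}
\|\sigma_mC_m^{-1}q\|^2=C_m^{-1}q\cdot\bar q\gtrsim|q|^2/a .
\end{equation}
\end{lemma}

\begin{proof}
The functions $\chi_m=\chi((\cdot-z_m)/a)$ have disjoint supports. Since $(u,f_m)=(\chi_mu,f_m)$ and $\|\nabla(\chi_mu)\|_{L^2}\lesssim\sqrt a\,[u]_m$, \eqref{pair} follows from \eqref{dual}.

The norm $\|\nabla\chi_m\|_{L^3}$ does not depend on $a$. So Sobolev's inequality and \eqref{dual} give
\[
\|\nabla(\chi_mS_0f_m)\|_{L^2}\le\|\nabla S_0f_m\|_{L^2}+\|\nabla\chi_m\|_{L^3}\|S_0f_m\|_{L^6}\lesssim\|f_m\| .
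\]
Hence $\sum\|f_m\|^2=\big(\sum\chi_mS_0f_m,f\big)\lesssim\big(\sum\|f_m\|^2\big)^{1/2}\|f\|$, which is \eqref{split}.

The Riesz representation theorem in $X_m$ solves \eqref{sigma} uniquely. For a constant vector $b\ne0$ we have $0<\|\sigma_mb\|^2=(b,\sigma_mb)=b\cdot\overline{C_mb}$. Thus $C_m$ is positive definite, and $b=C_m^{-1}q$ gives the equality in \eqref{cap}. The inequality is \eqref{pair} for $u=q$ and $f_m=\sigma_mC_m^{-1}q$.
\end{proof}

\subsection{The representation by a single layer potential}

Let $K\ge1$ be a constant depending only on $\lambda$ and $\mu$, to be fixed in Section \ref{sec:system}. Set
\[
c_0=\frac1{8K},\qquad r=Ka,\qquad \Sigma=\bigcup_m\overline B(z_m,2r).
\]
From now on we assume \eqref{H1} and \eqref{H2}. Then $d\ge8r\ge8a$ and $4\kappa_sr\le\frac12$. Every projection of $\Sigma$ onto a line has measure at most $\ell=\min\{\diam\Omega+4r,\,4Mr\}$, and either alternative in \eqref{H2} gives $\kappa_s\ell\le1$. By Lemma \ref{key},
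\begin{equation}\label{coercive}
\Re(S_\omega f,f)\ge\tfrac12\|f\|^2\qquad\text{whenever }\supp f\subset\Sigma .
\end{equation}
In particular, the Lax-Milgram lemma gives $\phi\in X$ with $S_\omega\phi=-U^i$ on $\partial D$. Thus $U^s=S_\omega\phi$.

\subsection{End of the proof of Theorem \ref{main}}\label{sec:end}

By Lemma \ref{system} below, the system \eqref{FL} is invertible. With its solution we form the approximate density
\[
\psi=\sum_m\psi_m,\qquad\psi_m=\sigma_mC_m^{-1}Q_m .
\]
Then $\int\psi_m=Q_m$, and $S_0\psi_m=C_m^{-1}Q_m$ on $\partial D_m$. By \eqref{cap} and Lemma \ref{system},
\begin{equation}\label{psi}
\sum_m\|\psi_m\|^2\lesssim Ma .
\end{equation}

We insert $\psi$ into the boundary condition. The $m$-th equation of \eqref{FL} says that
\[
U^i+S_\omega\psi=(S_\omega-S_0)\psi_m+u_m\qquad\text{on }\partial D_m,
\]
where
\[
u_m(x)=U^i(x)-U^i(z_m)+\sum_{j\ne m}\int k_{mj}(x,y)\psi_j(y)\,dy,\qquad
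k_{mj}(x,y)=\Gamma^\omega(x-y)-\Gamma^\omega(z_m-z_j).
\]
For $x\in B(z_m,2a)$ and $y\in B(z_j,2a)$, the point $x-y$ lies within $4a\le\frac12|z_m-z_j|$ of $z_m-z_j$. So \eqref{kernel} gives
\[
|k_{mj}|+a|\nabla k_{mj}|+a^2|\nabla^2k_{mj}|\lesssim a\,|z_m-z_j|^{-2}.
\]
Applying \eqref{pair} in the variable $y$ to the rows of $k_{mj}$ and of $a\nabla_xk_{mj}$, we get
\[
[u_m]_m\lesssim a+a^{3/2}\sum_{j\ne m}\frac{\|\psi_j\|}{|z_m-z_j|^2}.
\]

Let $g=\psi-\phi$, so that $S_\omega g=U^i+S_\omega\psi$ on $\partial D$. We use \eqref{coercive}, then Lemma \ref{key} on each single ball $\overline B(z_m,a)$, and \eqref{pair}:
\begin{align*}
\tfrac12\|g\|^2&\le\sum_m\big|\big((S_\omega-S_0)\psi_m+u_m,\,g_m\big)\big|\\
&\lesssim\sum_m\Big(a\|\psi_m\|+a^{3/2}+a^2\sum_{j\ne m}\frac{\|\psi_j\|}{|z_m-z_j|^2}\Big)\|g_m\| .
\end{align*}
The symmetric matrix with entries $|z_m-z_j|^{-2}$ and zero diagonal has operator norm at most its largest row sum,
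\[
\Lambda:=\max_m\sum_{j\ne m}|z_m-z_j|^{-2}.
\]
The Cauchy-Schwarz inequality, \eqref{split} and \eqref{psi} therefore give
\begin{equation}\label{error}
\|g\|\lesssim\sqrt{Ma}\,(a+a^2\Lambda).
\end{equation}

Finally, let $w(y)=e^{-i\kappa_\tau\hat x\cdot y}$. Then $[w]_m\lesssim1$ and $[w-w(z_m)]_m\lesssim a$. By \eqref{pair}, \eqref{split}, \eqref{psi} and \eqref{error},
\begin{align}
\Big|\F\phi(\kappa_\tau\hat x)-\sum_mw(z_m)Q_m\Big|
&\le\sum_m\Big|\int\big(w-w(z_m)\big)\psi_m\Big|+\sum_m\Big|\int w\,g_m\Big|\notag\\
&\lesssim a^{3/2}\sum_m\|\psi_m\|+\sqrt a\sum_m\|g_m\|\ \lesssim\ Ma^2+Ma^3\Lambda .\label{final}
\end{align}
In view of \eqref{far} and $\Lambda\le(M-1)/d^2$, this is \eqref{expansion}.\qed

\subsection{Proof of Corollary \ref{cor}}

The balls $B(z_j,d/2)$ are disjoint. Comparing volumes, the $n$-th nearest neighbour of $z_m$ is at distance at least $n^{1/3}d/3$. Hence $\Lambda\le9d^{-2}\sum_{n=1}^{M-1}n^{-2/3}\le27(M-1)^{1/3}d^{-2}$, and we insert this in \eqref{final}.\qed

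\section{Solvability of the algebraic system \eqref{FL}}\label{sec:system}

Denote by $\mathbf B$ the $3M\times3M$ matrix of \eqref{FL}. We deduce its coercivity from \eqref{coercive} by replacing each point source with a smooth source that produces the same field outside a small ball.

\begin{lemma}\label{system}
If $K$ is large enough in terms of $\lambda$ and $\mu$, then $\mathbf B$ is invertible, and the solution of \eqref{FL} satisfies
\[
\sum_mC_m^{-1}Q_m\cdot\overline{Q_m}\lesssim Ma .
\]
\end{lemma}

\begin{proof}
Let $\chi^r=\chi(\cdot/r)$ and define the matrix function
\[
\rho=-(\Delta^e+\omega^2)\big[(1-\chi^r)\Gamma^\omega\big]=\delta I+(\Delta^e+\omega^2)\big[\chi^r\Gamma^\omega\big].
\]
The first expression shows that $\rho$ is smooth and supported in $\{r<|x|<2r\}$. It also gives $|\rho|\lesssim r^{-3}$, by \eqref{kernel} with $R=1$. The second expression shows that
\begin{equation}\label{mean}
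S_\omega(\rho q)=(1-\chi^r)\Gamma^\omega q\qquad\text{and}\qquad (u,\rho q)=u(0)\cdot\bar q
\end{equation}
for every $q\in\mathbb C^3$ and every solution $u$ of $(\Delta^e+\omega^2)u=0$ in $B(0,2r)$.

Put $\rho_m=\rho(\cdot-z_m)$ and take any $q=(q_m)\in\mathbb C^{3M}$. The balls $B(z_m,2r)$ are disjoint, so \eqref{mean} gives
\[
\big(S_\omega(\rho_jq_j),\rho_mq_m\big)=\Gamma^\omega(z_m-z_j)q_j\cdot\overline{q_m}\qquad\text{for }j\ne m .
\]
For $j=m$, \eqref{mean}, \eqref{kernel} and \eqref{cap} give
\[
\big|\big(S_\omega(\rho_mq_m),\rho_mq_m\big)\big|\lesssim\frac{|q_m|^2}r\lesssim\frac1K\,C_m^{-1}q_m\cdot\overline{q_m}.
\]
The implied constants do not depend on $K$. We fix $K$ so that the left side is at most $\frac12C_m^{-1}q_m\cdot\overline{q_m}$. The source $f=\sum\rho_mq_m$ is supported in $\Sigma$, so by \eqref{coercive}
\[
\Re(\mathbf Bq\cdot\bar q)\ge\Re(S_\omega f,f)+\frac12\sum_mC_m^{-1}q_m\cdot\overline{q_m}\ge\frac12\sum_mC_m^{-1}q_m\cdot\overline{q_m}.
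\]
Thus $\mathbf B$ is invertible. Taking $q=Q$ and using $|U^i|\le1$ and \eqref{cap}, we obtain
\[
\sum_mC_m^{-1}Q_m\cdot\overline{Q_m}\le2\sum_m|Q_m|\lesssim\sqrt{Ma}\,\Big(\sum_mC_m^{-1}Q_m\cdot\overline{Q_m}\Big)^{1/2}.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Appendix}\label{sec:app}

We show here that the hypotheses \eqref{CS1} and \eqref{CS2} of \cite{CS} cannot be separated. Both examples consist of balls. For a ball of radius $\varrho$ the density in \eqref{sigma} is constant and $C_m^{-1}=(2c_s^{-2}+c_p^{-2})I/(12\pi\varrho)$. We also read off from \eqref{radon} that
\begin{equation}\label{imag}
\Im\Gamma^\omega(x)=\sum_\tau\frac{\omega}{16\pi^2c_\tau^3}\int_{\Sph}\Pi_\tau(\eta)e^{i\kappa_\tau\eta\cdot x}d\eta,
\qquad \Im\Gamma^\omega(0)=\gamma I\ \text{ with }\gamma>0 .
\end{equation}

\begin{proposition}
There are four balls and a frequency for which $\mathbf B$ is singular, although for every $c_1>0$ condition \eqref{CS2} holds with a suitable $\Omega$.
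\end{proposition}

\begin{proof}
For $\nu>0$ we have $4\pi\mu\,\Gamma^\omega(\pm\nu e_1)e_1=G(\nu)e_1$, where $\Re G(\nu)=1/\nu+O(\omega^2)$ and $\Im G(\nu)=4\pi\mu\gamma(1+O(\omega^2))$ as $\omega\to0$. Take the points $\pm10e_1$ with $4\pi\mu C_m^{-1}=p_1I$, and the points $\pm11e_1$ with $4\pi\mu C_m^{-1}=p_2I$. Then $\mathbf B$ has an even null vector with components parallel to $e_1$ if
\[
\big(p_1+G(20)\big)\big(p_2+G(22)\big)=\big(G(1)+G(21)\big)^2 .
\]
Put $P_1=p_1+\frac1{20}$, $P_2=p_2+\frac1{22}$ and $b=\frac{22}{21}$. As $\omega\to0$, the real part of this equation becomes $P_1P_2=b^2$, and its imaginary part divided by $4\pi\mu\gamma$ becomes $P_1+P_2=4b$. The solution $P_{1,2}=(2\pm\sqrt3)b$ is nondegenerate. So for small $\omega>0$ there is a real solution with $3<p_1<4$ and $\frac15<p_2<\frac14$. The corresponding radii satisfy $\varrho_1<\frac13$ and $2<\varrho_2<5$. Centre the small balls at $\pm10e_1$ and the large ones at $\pm(\frac{21}2+\varrho_2)e_1$. They have disjoint closures, contain their points $z_m$, and lie in $B(0,21)$.

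Fix such a small $\omega$ and let $\Omega$ be a ball about the origin whose diameter grows from $42$ to $1/\kappa_s$. Then $t$ starts positive and ends negative. It is continuous except where $N$ increases by one. There $b_\tau$ changes by $(\frac12\kappa_\tau\diam\Omega)^N-2^{-N}\le0$, so $t$ can only jump upwards. Hence $t$ takes arbitrarily small positive values, while $a/d$ is fixed.
\end{proof}

The second example is a cage. A dense shell of balls acts as a large potential, as in \cite{ACS}, and traps a mode. The system \eqref{FL} omits the self-interaction $i\gamma Q_m$, and this omission can exactly offset the energy that leaks out of the cage.

\begin{proposition}
Let $\Omega=B(0,2)$. There is $\omega_{\max}$ such that, for all $a_0,c_0>0$, the system \eqref{FL} has no solution for some family of equal balls satisfying \eqref{CS1}, some $\omega\le\omega_{\max}$ and some plane wave.
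\end{proposition}

\begin{proof}
Let $\omega_*^2$ be the first Dirichlet eigenvalue of $-\Delta^e$ in $B(0,1)$, and let $E$ be its eigenspace, with functions extended by zero. Let $J\subset(0,\infty)$ be a compact interval centred at $\omega_*$ that contains no other eigenfrequency, and put $\omega_{\max}=\max J$. Write $A(r_1,r_2)=\{r_1<|x|<r_2\}$.

Let $Y_m$ be the cubes of a grid of mesh $h$ that lie in $A(1,2)$, with centres $z_m$ and union $Y$. Let $D_m$ be the ball centred at $z_m$ with $C_m=Vh^3I$, where
\[
(\omega,V)\in R_h:=J\times[V_0,h^{-1/4}]
\]
and $V_0$ is a large constant. Then $a\lesssim Vh^3$ and $\sqrt M\,a/d\lesssim h^{1/4}$, so \eqref{CS1} holds for small $h$. We show that for small $h$ the matrix $\mathbf B$ is singular somewhere in $R_h$. Below, constants may also depend on $J$ and on the cutoffs used.

\emph{Step 1: two identities.} Let $f\in E$ and let $Q$ solve \eqref{FL} with $S_\omega f$ in place of $U^i$. Define $\rho_m$ as in Section \ref{sec:system}, now with $r=h/4$, and put $v=S_\omega(f+\sum\rho_mQ_m)$. Outside $Y$ this equals $S_\omega f+\sum\Gamma^\omega(\cdot-z_m)Q_m$. Multiply the system by $\overline Q$, add $(v,f)$ and take imaginary parts. By \eqref{imag} and \eqref{far} the result is
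\begin{equation}\label{flux}
\Im(v,f)=\omega\sum_\tau c_\tau\|v^\infty_\tau\|_{L^2(\Sph)}^2-\gamma\sum_m|Q_m|^2 .
\end{equation}

For a field $w$ let $w_m=\int\rho_m^*w$. Since $\int\rho_m=I+O(h^2)$, Poincar\'e's inequality gives $\|w-w_m\|_{L^2(Y_m)}\lesssim h\|w\|_{H^1(Y_m)}$. By \eqref{mean} the system reads $v_m=-C_m^{-1}Q_m+O(|Q_m|/h)$, so $Q_m=-Vh^3(v_m+O(h|v_m|))$. As $(w,\rho_mQ_m)=w_m\cdot\overline{Q_m}$, it follows that
\begin{equation}\label{potential}
-(\Delta^e+\omega^2)v+V1_Yv=f+\mathcal R,\qquad
|(w,\mathcal R)|\lesssim Vh\sum_m\|v\|_{H^1(Y_m)}\|w\|_{H^1(Y_m)} .
\end{equation}
Test this with $\zeta^2v$, where $\zeta$ is a real cutoff. Since $Vh\le1/V$,
\begin{equation}\label{cacc}
\int\zeta^2\big(|\nabla v|^2+V1_Y|v|^2\big)\lesssim\int_{\supp\zeta}\big(|v|^2+|f|^2\big)+\frac1V\sum_{Y_m\cap\,\supp\zeta\ne\emptyset}\|v\|^2_{H^1(Y_m)} .
\end{equation}
In Steps 2--4 we take $f\ne0$ and normalize by $\|f\|_{L^2}+\|v\|_{L^2(B(0,4))}=1$. For large $V_0$, \eqref{cacc} gives $\|v\|^2_{H^1(B(0,3))}+V\|v\|^2_{L^2(Y)}\lesssim1$. Outside $B(0,\frac52)$, Betti's formula expresses $v$ through its Cauchy data on $|x|=\frac52$. So every sequence of such solutions has a subsequence along which $\omega\to\omega_0$, $f\to f_0$, and $v$ converges in $L^2_{\rm loc}$ to a radiating field $v_0\in H^1_{\rm loc}$, with convergence of the far fields.

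\emph{Step 2: large $V$.} Consider a sequence with $V\to\infty$. For shells $A''\Subset A'\Subset A(1,2)$, \eqref{cacc} bounds the integral of $|\nabla v|^2+V|v|^2$ over $A''$ by $O(1/V)$ times its integral over $A'$. By iteration these integrals are $O(V^{-n})$ for every $n$.

We claim that $\vartheta:=\|v\|_{L^2(A(3/2,4))}$ is also $O(V^{-n})$. If $\vartheta\ge V^{-n}$ along a subsequence, use \eqref{cacc} with $\zeta$ supported in $A(\frac32,4)$ and equal to $1$ on $A(\frac74,3)$. It bounds the integral of $|\nabla v|^2+V1_Y|v|^2$ over $A(\frac32,3)$ by $O(\vartheta^2)$. Then $v/\vartheta$ has a nonzero limit point which vanishes in $A(\frac32,2)$ and is a radiating solution in $|x|>2$ with zero trace. This contradicts uniqueness.

Hence $v_0$ vanishes outside $B(0,1)$, and $-(\Delta^e+\omega_0^2)v_0=f_0\in E$ inside. By the choice of $J$ and the normalization,
\begin{equation}\label{limit}
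v_0\in E\setminus\{0\},\qquad f_0=(\omega_*^2-\omega_0^2)v_0 .
\end{equation}
We can therefore fix $V_0$, independent of $h$, so that the $L^2$ projection of $v$ onto $E$ is nonzero throughout $R_h$, and $\Re(v,f)$ has the sign of $\omega_*-\omega$ when $\omega\in\partial J$.

\emph{Step 3: $\Im(v,f)<0$ for $V=h^{-1/4}$ and small $h$.} Suppose that $\sum|Q_m|\to0$ along a sequence $h\to0$. Then $\sum\rho_mQ_m\to0$ in $L^1$, and \eqref{limit} gives $(\Delta^e+\omega_*^2)v_0=0$ in $\R^3$. So $v_0$ is analytic, compactly supported and nonzero, which is impossible. Thus $\sum|Q_m|^2\gtrsim1/M\gtrsim h^3$. The far fields are $O(h^2)$ by Step 2, so \eqref{flux} is negative.

\emph{Step 4: $\Im(v,f)>0$ for $V=V_0$ and small $h$.} Now $\sum|Q_m|^2=O(h^3)$, so it suffices to show that no limit $v_0$, as $h\to0$, has zero far field. By \eqref{potential}, $-(\Delta^e+\omega_0^2)v_0+V_01_{A(1,2)}v_0=f_0$. If the far field vanished, then $v_0=0$ in $|x|>2$ by Rellich's lemma. So $v_0$ would solve $(\Delta^e+\omega_0^2-V_0)v_0=0$ in $|x|>1$, and vanish there by analyticity. This gives \eqref{limit} and the contradiction of Step 3.

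\emph{Step 5: conclusion.} Suppose that $\mathbf B$ is invertible throughout $R_h$. Let $Tf$ be the projection of $v$ onto $E$. By Step 2, $T$ is a continuous map from $R_h$ to $GL(E)$, and $(Tf,f)=(v,f)$. Let $(\omega_*,V_*)$ be the centre of $R_h$ and put $Z=\omega_*-\omega+i(V_*-V)$. By the signs found in Steps 2--4, on $\partial R_h$ the segment from $T$ to $ZI$ stays in $GL(E)$. So $\det T$ has winding number $\pm\dim E\ne0$ along $\partial R_h$, although it does not vanish in $R_h$. This is a contradiction.

Thus $\mathbf Bq=0$ for some $q\ne0$ at some point of $R_h$. By \eqref{flux} with $f=0$, the field $\sum\Gamma^\omega(\cdot-z_m)q_m$ has a nonzero far field. By \eqref{far}, this means that $\sum q_m\cdot U^i(z_m)\ne0$ for some plane wave. Since $\mathbf B^\top=\mathbf B$, the system \eqref{FL} has no solution for that wave.
\end{proof}

\end{document}
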